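\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\df}{\operatorname{def}}

\title{Clique immersions in graphs with no short holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lescure and Meyniel conjectured that every graph $G$ has a strong immersion of $K_{\chi(G)}$. Quiroz verified this for graphs with independence number $\alpha(G)\ge2$ and no hole of length at most $2\alpha(G)$. We show that it is enough to forbid the holes of length at most $C\log\min\{\alpha(G),\omega(G)\}$, where $\omega(G)$ is the clique number and $C$ is an absolute constant. The main step needs no assumption on holes: a colour-critical graph satisfies the conjecture as soon as some part of it is a long interval graph which is attached to the rest only at its two ends and through a clique complete to it.
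\end{abstract}

\section{Introduction}

Graphs are finite and simple, and logarithms are to base~2. A \emph{hole} is a chordless cycle on four or more vertices. We write $\alpha(G)$, $\omega(G)$, $\chi(G)$ and $\Delta(G)$ for the independence number, clique number, chromatic number and maximum degree of~$G$. The graph $G$ is \emph{$t$-critical} if $\chi(G)=t$ and deleting any vertex lowers the chromatic number. It is well known that such a graph is $(t-1)$-edge-connected and has no clique cutset.

Hadwiger's conjecture asks for a $K_{\chi(G)}$ minor in every graph~$G$. We study its counterpart for immersions. An \emph{immersion} of $K_t$ in $G$ consists of $t$ \emph{branch vertices} and one path between each two of them, such that no two paths share an edge and no path has a branch vertex in its interior. This is often called a strong immersion; dropping the last condition gives a \emph{weak} immersion.

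\begin{conjecture}[Lescure and Meyniel~\cite{LM}]\label{conj}
There is an immersion of $K_{\chi(G)}$ in every graph~$G$.
\end{conjecture}

The conjecture holds when $\chi(G)\le7$~\cite{DKMO,LM}, and it holds up to a constant factor~\cite{GLW}. For graphs with $\alpha(G)\le2$, Quiroz~\cite{Q} proved it when $G$ excludes, as an induced subgraph, some four-vertex graph of independence number at most~2. That restriction was recently removed by Dahlke~\cite{Da} for weak immersions, and then by Deng and Wu~\cite{DW} for strong ones. For arbitrary independence number, Quiroz obtained the following analogue of a theorem of Song and Thomas~\cite{ST} on odd minors.

\begin{theorem}[Quiroz~\cite{Q}]\label{old}
Conjecture~\ref{conj} holds for every graph $G$ with $\alpha(G)\ge2$ and no hole of length at most $2\alpha(G)$.
\end{theorem}

He remarked that even replacing $2\alpha(G)$ by $2\alpha(G)-1$ appeared difficult. Our main result lowers the threshold from linear to logarithmic, and allows the clique number to be used in place of the independence number.

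\begin{theorem}\label{main}
There is an absolute constant $C$ such that Conjecture~\ref{conj} holds for every graph $G$ with no hole of length at most
\[C\log\min\{\alpha(G),\omega(G)\}.\]
\end{theorem}

A graph as in Theorem~\ref{old} is either chordal or the join of a clique with a clique blow-up of a cycle. The graphs in Theorem~\ref{main} are far less restricted; for example, their chromatic number is not bounded by any function of their clique number. When the clique number is bounded, the theorem forbids only a bounded number of hole lengths. The case $\omega(G)=2$ was known, since K\"uhn and Osthus~\cite{KO} found a subdivision of $K_{\chi(G)}$ in every graph of large girth.

Our constant $C$ is large, so Theorem~\ref{old} remains the better result for small $\alpha(G)$. One would like to replace the logarithm by an absolute constant, and ultimately to forbid only holes of length~4. We do not prove either statement.

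Where~\cite{Q} uses blow-ups of cycles, we use a local structure. A \emph{tube} in $G$ is a pair $(K,I)$ of disjoint vertex sets with the following properties.
\begin{enumerate}[(I)]
\item $K$ is a possibly empty clique and is complete to $I$.
\item $G[I]$ is the intersection graph of closed real intervals, each of length less than~1, whose union contains $[0,2400]$.
\item Each vertex whose interval meets $[0,2400]$ has all its neighbours in $K\cup I$.
\end{enumerate}

\begin{theorem}\label{tube}
Every $t$-critical graph with a tube contains an immersion of $K_t$.
\end{theorem}

Theorem~\ref{tube} is proved in Section~\ref{sectube}. In Section~\ref{secnotube} we show that a non-complete critical graph with no tube and no short hole branches exponentially, as in the Moore bound for graphs of large girth. Section~\ref{secminor} bounds the degrees and the clique minors of a critical counterexample. These results are combined in Section~\ref{secmain}.

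\section{Proof of Theorem~\ref{tube}}\label{sectube}

We choose the branch vertices in the tube, send one path for each end of a missing edge to a large clique, and pair up the paths there. Some of the paths may have to travel through the unknown part of the graph. Criticality will show that no small cut blocks them.

For a vertex set $Y$, let $\overline Y$ be its complement, $\partial Y$ the set of edges between $Y$ and $\overline Y$, and $d_Y(u)$ the number of neighbours of $u$ in~$Y$. Write $x_+=\max\{x,0\}$. Given a vertex set $T$ and $\tau\colon T\to\mathbb N$, put $\tau(u)=\infty$ for $u\notin T$ and
\[c_\tau(Y)=\sum_{u\in Y}\min\{\tau(u),d_{\overline Y}(u)\}.\]
For $A\subseteq\overline T$, a \emph{$\tau$-linkage to $A$} is a family of edge-disjoint paths from $T$ to $A$, with interiors outside $T\cup A$, of which $\tau(u)$ start at each $u\in T$. By the max-flow min-cut theorem, one exists if and only if
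\begin{equation}\label{menger}
c_\tau(Y)\ge\sum_{u\in T}\tau(u)\quad\text{whenever }T\subseteq Y\subseteq\overline A.
\end{equation}
Let $\mu(T)$ be the number of non-adjacent pairs in $T$, and let $\tau_T(u)=|T|-1-d_T(u)$ for $u\in T$.

\begin{lemma}\label{router}
Let $A$ be a clique disjoint from $T$. Then $T$ is the set of branch vertices of a clique immersion in each of the following cases.
\begin{enumerate}[(a)]
\item $|A|>\mu(T)$, and there is a $\tau_T$-linkage to $A$.
\item For some integer $b\ge1$ we have $\mu(T)\le b^2$ and $|A|\ge11b$, and there is a $\tau_T$-linkage to every $A'\subseteq A$ with $|A\setminus A'|\le2b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Group the paths of a linkage into pairs, one for each non-adjacent pair of~$T$. It suffices to join the two ends of each pair by edge-disjoint paths in the target clique. Pairs with equal ends need no path.

(a) Take a vertex $w\in A$ that is an end of a pair with distinct ends. Extend the paths of such pairs that end at $w$ along distinct edges of $A$, so that at least one pair is completed. Delete $w$ and repeat. There are always more vertices left than uncompleted pairs, so this succeeds.

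(b) The \emph{load} of a vertex is the number of paths ending there. Choose $A'\subseteq A$ minimal such that some linkage to $A'$ satisfies
\[\Phi:=\sum_{u\in A'}\min\{\operatorname{load}(u),b\}\ge b\,|A\setminus A'|.\]
As $\Phi\le2b^2$, we have $|A'|\ge9b$. Suppose some $w\in A'$ has load at least $2b$. Then $\Phi\le2b^2-b$, so $|A\setminus A'|<2b$ and a linkage to $A'-w$ exists. At most $2b$ vertices have load at least~$b$. Extend $2b$ of the paths ending at $w$ to distinct vertices of $A'$ of load less than $b$, and discard the other paths ending at~$w$. Augmenting paths complete this family to a linkage to $A'-w$ without lowering any load. This raises $\Phi$ by at least $b$, contrary to the choice of~$A'$.

So all loads are less than $2b$. Join the pairs $x,y$ one at a time by paths $xzy$ in $A'$, using no vertex more than $b$ times as the middle vertex~$z$. At each step at most $4b-2$ edges of $A'$ have been used at each of $x$ and $y$, and fewer than $b$ vertices have been a middle vertex $b$ times. Fewer than $9b$ vertices are excluded in all, so $z$ can be found.
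\end{proof}

For the rest of the section, $G$ is $t$-critical and $(K,I)$ is a tube in~$G$. Put $G_0=G-K$ and $k=t-1-|K|$. Neighbours, complements and linkages are taken in $G_0$, which has minimum degree at least~$k$. In any $(t-1)$-colouring, the colours not used on $K$ are named $1,\dots,k$.

We identify each $u\in I$ with its interval $[u^-,u^+]$. After enlarging the intervals slightly, all endpoints are distinct and none is an integer. Let $Q_x$ be the set of intervals containing the point~$x$. Since $G$ is critical and not complete, $|Q_x|\le k$.

\begin{lemma}\label{bigclique}
Every segment $[a,a+802]\subseteq[0,2400]$ contains a point $x$ with $k-|Q_x|<k/400$.
\end{lemma}

\begin{proof}
Suppose not, and let $s=\lceil k/400\rceil$. The intervals meeting the segment can then be partitioned into $k-s$ independent classes. A \emph{labelling} is an injection from the classes to $\{1,\dots,k\}$. Colour $G-v$ with $t-1$ colours, where $v$ lies inside $(a,a+802)$, and take labellings $\pi$ and $\pi'$ that agree with this colouring on $Q_a$ and on $Q_{a+802}$, respectively.

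A \emph{step} changes a labelling by moving some classes to currently unused colours. As $s$ colours are unused, two steps give any $s$ classes their colours under $\pi'$ without disturbing those already correct: first free the required colours, then assign them. So there are labellings $\pi=\pi_0,\dots,\pi_{800}=\pi'$, each obtained from the previous one by a step.

Give each interval $u$ meeting the segment the colour of its class under $\pi_j$, where $j$ is $\lfloor u^--a\rfloor$ truncated to $[0,800]$. For adjacent intervals the indices differ by at most one, so they get different colours. The colours on $Q_a\cup Q_{a+802}$ are unchanged. We have coloured $G$ with $t-1$ colours, a contradiction.
\end{proof}

For $u\in S$ let $\df_S(u)=(k-d_S(u))_+$, and let $\df(S)=\sum_{u\in S}\df_S(u)$. If $S\subseteq I$ and $|S|>k$, let $S^-$ consist of the $k+1$ members of $S$ that start first, and $S^+$ of the $k+1$ that end last.

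\begin{lemma}\label{ends}
We have $\mu(S^+)\le\sum_{u\in S^+}\df_S(u)$ and $\mu(S^-)+\mu(S^+)\le\df(S)$.
\end{lemma}

\begin{proof}
For $u\in S^-$, let $r(u)$ count the members of $S^-$ lying entirely to the right of~$u$. For $u\in S^+$, let $l(u)$ count the members of $S^+$ lying entirely to its left. Set all other values to~0. If $r(u)>0$, then $S^-$ contains every member of $S$ that starts before $u^+$, so $d_S(u)+l(u)+r(u)\le k$. By symmetry the same holds if $l(u)>0$. Thus $l(u)+r(u)\le\df_S(u)$ for all $u\in S$, and summing gives both inequalities.
\end{proof}

For an integer $w\in[0,2392]$, let $G_w$ be obtained from $G_0$ by deleting the intervals contained in $(w,w+8)$. A \emph{detour} at $w$ is a path of $G_w$ from $Q_w$ to $Q_{w+8}$. By (III), a detour must run through the tube to its left end and return through the tube from its right end. The next lemma refines the usual proof that critical graphs have no small edge cuts, in which one permutes the colours on one side of the cut.

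\begin{lemma}\label{cut}
Suppose that $\mu(T)\ge m$ for every set $T$ of $k+1$ intervals that all meet $[w,w+8]$. If every detour at $w$ uses a vertex of $Z$ or an edge of $E$, then $|E|+k|Z|\ge m$.
\end{lemma}

\begin{proof}
We may assume that $Z$ and $E$ lie in~$G_w$. Choose $y\in[w+2,w+6]$, not an endpoint of an interval, with $|Q_y|$ minimum. By symmetry, let $y\ge w+4$. Among the intervals ending before $y$, let $v$ be the one that starts last. Some interval contains $y-1$, so $v^->w+2$.

Let $Q=Q_{v^-}\cap Q_y$ and $n=k-|Q|$. Call the members of $Q_{v^-}\setminus(Q\cup\{v\})$ \emph{rows}, and those of $Q_y\setminus Q$ \emph{columns}. By the choice of $v$, the columns are exactly the intervals starting in $(v^-,y)$; we order them by their left endpoints. Let there be $n-p$ rows and $n-q$ columns, and let $v$ meet exactly the first $\beta$ columns. Since $|Q_{v^-}|\le k$ and $v$ has degree at least $k$,
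\[1\le p\le\beta\le n-q.\]

For $l\le n-q$, let $n-g_l$ be the number of rows meeting the $l$th column, and put $g_l=n$ for $n-q<l\le n$. The sequence $g_l$ is non-decreasing. A point just before the $l$th column lies in at most $k-g_l+l$ intervals, while $|Q_y|=k-q$. So the choice of $y$ gives $g_l\le q+l$. Define
\[\psi(j)=\sum_{l\le j}(g_l-j)_+.\]
We need three estimates:
\begin{align}
\psi(j)&\ge m-(j-\beta)_+ &&(p\le j\le n-q),\label{psi1}\\
\psi(p-b)&\ge m-bq &&(0\le b\le p),\label{psi2}\\
\psi(n-q+a)&\ge\psi(n-q)-a^2 &&(0\le a\le q).\label{psi3}
\end{align}
For~\eqref{psi1}, take $Q$, $v$, the first $j$ columns and the $n-j$ rows that end last. These $k+1$ intervals have $\psi(j)+(j-\beta)_+$ non-adjacent pairs. In particular $\psi(p)\ge m$, and~\eqref{psi2} follows because each term of $\psi(p)$ is at most~$q$. For~\eqref{psi3}, at most $q$ terms of $\psi(n-q)$ are positive. Each drops by at most $a$, and $a$ new terms equal to $q-a$ appear.

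Let $V_1$ consist of the vertices reachable from $Q_w\setminus Z$ in $G_w-Z-E$, together with the intervals inside $(w,w+8)$ that start before~$v$. Let $V_2$ be the rest of $G_0-v$. An edge between $V_1$ and $V_2$ belongs to $E$, or has its $V_2$-end in $Z$, or has its $V_1$-end in $Q$, or joins a row to a column.

Fix a $(t-1)$-colouring of $G-v$, and let $\Gamma$ be the set of the $n$ colours in $\{1,\dots,k\}$ not used on~$Q$. Within $\Gamma$, let $P$ be the set of the $p$ colours on no row, $R$ that of the $q$ colours on no column, and $R^*\supseteq R$ that of the $n-\beta$ colours on none of the first $\beta$ columns. A pair $(i,j)\in\Gamma^2$ is \emph{open} unless a row of colour $i$ meets a column of colour~$j$. By the definition of $\psi$, at least $\psi(|S|)$ open pairs go from $\Gamma\setminus S$ to $S$, for every $S\subseteq\Gamma$.

Let $F$ be the set of pairs $(i,j)\in\Gamma^2$ such that some edge in $E$ or incident with $Z$ joins colour $i$ in $V_1$ to colour $j$ in~$V_2$. Then $|F|\le|E|+k|Z|$, so it suffices to prove $|F|\ge m$. Let $D$ be the digraph on $\Gamma$ whose arcs are the open pairs outside~$F$. It has a loop at every vertex.

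No directed cycle of $D$ uses an arc $(i,j)\in P\times R^*$. Otherwise, for every arc $(i',j')$ of the cycle, change colour $j'$ to $i'$ on~$V_2$. The colouring stays proper, and $v$ can now receive colour $i$, a contradiction. This applies also to loops, so $P\cap R^*=\varnothing$.

Call a set \emph{closed} if no arc of $D$ enters it; all open pairs entering a closed set lie in~$F$. Let $S$ be a maximal closed set of size less than~$p$. For $i\in P\setminus S$, consider the set of colours outside $S$ from which $i$ is reachable, and let $X$ be minimal among these sets. Then $S'=S\cup X$ is closed, so $|S'|\ge p$. By minimality, every member of $X$ reaches every member of $P\cap X$. Hence
\[(P\cap X)\times(R^*\cap S')\subseteq F.\]
Put $a=|S'|-(n-q)$. If $|P\cap X|\ge a$, then~\eqref{psi1} and~\eqref{psi3} give
\[|F|\ge\psi(|S'|)+\max\{1,a\}\,(|S'|-\beta)_+\ge m.\]

Suppose instead that $|P\cap X|<a$. Put $b=p-|S|$ and $r=|R\cap X|$. Only $(p-b)+(q-a)$ colours lie outside $X$, so $|P\cap X|+r\ge a+b$. In particular $b<r\le q$. Every pair from $(\Gamma\setminus S')\cup(P\cap X)$ to $R\cap X$ lies in $F$, and there are at least $(q+b-r)r\ge bq$ such pairs. None of them enters $S$, so $|F|\ge\psi(p-b)+bq\ge m$ by~\eqref{psi2}.
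\end{proof}

\begin{proof}[Proof of Theorem~\ref{tube}]
Since $K$ is complete to $I$, it suffices to find an immersion of $K_{k+1}$ in $G_0$ with branch vertices in~$I$. Let $W=[130,2270]$. A set of $k+1$ intervals is \emph{admissible} if more than $k/2$ of them contain a common point of~$W$. Let $m$ be the minimum of $\mu$ over the admissible sets, which exist by Lemma~\ref{bigclique}.

We use the following observation twice. Let $x\in W$ and $Q\subseteq S\cap Q_x$, and suppose that each member of $Q$ has a neighbour outside~$S$. Then some interval outside $S$ meets at least half of~$Q$. Indeed, among the intervals outside $S$, take the first to start of those ending at or after $x$, and the last to end of those starting before~$x$. Every member of $Q$ meets one of these two.

Let $a\in W$ be any point with $s:=k-|Q_a|<k/400$. Then
\begin{equation}\label{msmall}
m\le k/2\ \text{ if }s=0,\qquad\text{while}\qquad k>400\ \text{ and }\ m<k^2/200\ \text{ if }s\ge1.
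\end{equation}
For $s=0$, apply the observation with $S=Q=Q_a$. For $s\ge1$, add any $s+1$ intervals to $Q_a$, creating at most $(s+1)k$ non-adjacent pairs. In both cases $m<k^2/8+k/2$. It follows that
\begin{equation}\label{mW}
\mu(T)\ge m\quad\text{for every set $T$ of $k+1$ intervals that all meet $W$.}
\end{equation}
Indeed, if such a set is not admissible, then its clique number $h$ is at most $k/2$. Each member has fewer than $h$ neighbours in $T$ that start before it, so $\mu(T)\ge\binom{k+2-h}{2}>m$.

Fix an admissible $T$ with $\mu(T)=m$, and $z\in W$ such that $Q=T\cap Q_z$ has more than $k/2$ members. Every member of $T$ meets $[z-2,z+2]$. Otherwise we may assume that the last member $u$ to start has $u^->z+2$. Then $u$ and its neighbours in $T$ all contain $u^-$ and have no neighbour in~$Q$. So $|Q|(d_T(u)+1)\le m$, which gives $d_T(u)<k/4$. Each member of $Q$ misses $u$ and hence has a neighbour outside~$T$. By the observation we can replace $u$ and lower $\mu(T)$, a contradiction.

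By symmetry, let $z\le1200$. Use Lemma~\ref{bigclique} to choose $a\in[1340,2142]$ with $s=k-|Q_a|<k/400$, and put $A=Q_a$. Write $c=c_{\tau_T}$. Among the sets $Y\supseteq T$ with $|Y\cap A|<|A|/2$, choose one with $c(Y)$ minimum and, subject to this, $|Y|$ minimum. Then $c(Y)\le c(T)\le2m$. Note that the term of each $u\in Y$ in $c(Y)$ is at least $\df_Y(u)$.

\medskip
\noindent\textbf{Claim.} $Y\subseteq I$.

\smallskip
Suppose not. Then $Y\ne T$, so $c(Y)<2m$. Fix an integer $w$ with $[w,w+8]\subseteq[z+4,z+14]$. By~\eqref{mW}, Lemma~\ref{cut} applies to the detours at~$w$. Call a point $x$ \emph{full} if $Q_x\subseteq Y$ and \emph{empty} if $Q_x\cap Y=\varnothing$. We first show that each of the segments
\[[z-120,z-20],\qquad[z+20,z+120],\qquad[a+20,a+120]\]
contains a full or an empty point.

Suppose that one of them, $[x,x+100]$, does not. A vertex meeting it is not in $A\cup T$ and has no neighbour in~$T$. As $c(Y)$ is minimum, such a vertex has at least $k/2$ neighbours on its own side of the partition $(Y,\overline Y)$. Let $0\le j\le9$. Take a member of $Y$ containing $x+10j+3$, and an inclusion-minimal member $u$ of $Y$ contained in it. Every neighbour of $u$ in $Y$ contains an endpoint of~$u$. So some point $y$ within distance 1 of $x+10j+3$ has $|Q_y\cap Y|\ge k/4$. Likewise, some $y'$ within distance 1 of $x+10j+7$ has $|Q_{y'}\setminus Y|\ge k/4$.

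Let $E_j$ be the set of edges of $\partial Y$ whose ends both meet $[y,y']$, and let $Z_j=(Q_y\setminus Y)\cup(Q_{y'}\cap Y)$. Counting the edges of $E_j$ inside $Q_y$ and $Q_{y'}$ gives $k|Z_j|\le4|E_j|$. Every detour runs through the tube between $Q_y$ and $Q_{y'}$, so it uses $Z_j$ or~$E_j$. Thus $5|E_j|\ge m$ by Lemma~\ref{cut}. The ten sets $E_j$ are disjoint, so $c(Y)\ge2m$, a contradiction. We may therefore choose points $x_0,x_1,x_2$ in the three segments, in this order, each full or empty.

Suppose that $x_1$ and $x_2$ are both full. Let $X$ be the set of intervals inside $(x_1,x_2)$ that are not in $Y$, and let $S$ consist of $X$ and all intervals starting at or before~$a$. The members of $S^+$ meet $W$, since $S$ contains $k+1$ intervals inside $(a-4,a)$. A neighbour of $S^+$ outside $S$ belongs to $Y$ and lies entirely to the right of~$a$. If $u\in S^+\setminus X$ has such a neighbour, then $u\in A\cap Y$, and so $\df_S(u)\le s+1$. By Lemma~\ref{ends} and~\eqref{mW}, at least $m-(s+1)|A\cap Y|$ edges join $X$ to members of $Y$ lying entirely to the right of~$a$. The same holds on the left. If $A\cap Y\ne\varnothing$, then $|A\setminus Y|\ge2(s+1)$, because $|A\setminus Y|>|A\cap Y|$ and $|A|>399s$. Adding the edges of $\partial Y$ inside $A$ now gives $c(Y)\ge2m$, a contradiction.

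So some $x\in\{x_1,x_2\}$ is empty. Now let $S\supseteq T$ be the set of members of $Y$ inside $(x_0,x)$. If $x_0$ is empty, then $c(S)\le c(Y)$, contrary to the choice of~$Y$. So $x_0$ is full. Either $S^+$ contains $Q$ or all its members meet $W$, and hence $\mu(S^+)\ge m$. The members of $S^+$ end at or after $z-2$, so their neighbours in $Y$ lie in~$S$. By Lemma~\ref{ends}, they contribute at least $m$ to~$c(Y)$. Every detour has a subpath from $Q_{x_0}$ to $Q_x$ that avoids $S$, and this subpath uses an edge from $Y\setminus S$ to~$\overline Y$. By Lemma~\ref{cut}, these edges contribute a further $m$ to~$c(Y)$. This contradiction proves the claim.

\medskip
Choose $T'\subseteq Y$ of size $k+1$ with $m'=\mu(T')$ minimum, and write $c'=c_{\tau_{T'}}$. By Lemma~\ref{ends}, $2m'\le\df(Y)\le c(Y)\le2m$. We show that there is a $\tau_{T'}$-linkage to every $A'\subseteq A\setminus Y$ with $|A'|>|A|/2$. If $T'\subseteq Y'\subseteq\overline{A'}$, then
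\begin{equation}\label{uncross}
c'(Y')+c(Y)\ge\df(Y\cap Y')+c(Y\cup Y').
\end{equation}
To check this, compare the terms of each vertex $u$ on the two sides. The comparison is immediate if $u\notin Y\cap Y'$. It is also immediate if the term of $u$ in $c'(Y')$ is $\tau_{T'}(u)$, as this is at least $\df_{Y\cap Y'}(u)$. In the remaining case, with $O=\overline{Y\cup Y'}$, the left side receives at least
\[d_{Y\setminus Y'}(u)+d_O(u)+\df_Y(u)\ge\df_{Y\cap Y'}(u)+d_O(u),\]
which proves~\eqref{uncross}. Since $Y\cup Y'$ avoids $A'$, we have $c(Y\cup Y')\ge c(Y)$. So $c'(Y')\ge\df(Y\cap Y')\ge2m'$ by Lemma~\ref{ends}, and the linkage exists by~\eqref{menger}.

Finally, apply Lemma~\ref{router} to $T'$ and $A\setminus Y$, using~\eqref{msmall}. If $s=0$, then $|A\setminus Y|>k/2\ge m'$ and (a) applies. If $s\ge1$, put $b=\lceil k/14\rceil$, so that $m\le b^2$ and $|A|\ge12b$. From $|A\cap Y|\,|A|/2\le c(Y)\le2b^2$ we get $|A\cap Y|\le b$. As $|A|-3b>|A|/2$, (b) applies.
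\end{proof}

\section{Excluding tubes}\label{secnotube}

This section proves the following structural result.

\begin{proposition}\label{growth}
Let $d\ge1$ be an integer, and let $G$ be a connected non-complete graph with no clique cutset, no tube and no hole of length at most $10^7d$. Then $\alpha(G)\ge2^d$, and $G$ has a minor of average degree at least $2^d/\Delta(G)^2$.
\end{proposition}

Fix such $G$ and $d$, and put $L=10^4$ and $\lambda=4L$. Note that $G$ has no simplicial vertex, so it has a hole. We write $N(X)$ for the set of vertices outside $X$ with a neighbour in $X$, and $N[X]=X\cup N(X)$. Let $P$ be an induced path on at most $\lambda$ vertices. As there are no short holes, $N[x]\cap V(P)$ is a subpath for every $x\in N[P]$, and the subpaths of two adjacent vertices intersect.

An induced path or a hole is \emph{straight} if every vertex adjacent to four consecutive vertices of it is adjacent to all of them. A shortest hole in any graph is straight: an offending vertex would form a shorter hole with a maximal run of its non-neighbours and the two vertices bounding that run.

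A walk is \emph{taut} if any two vertices two steps apart on it are distinct and non-adjacent. Short taut walks are induced paths. We need this also for some long walks. A vertex set $X$ \emph{breaks} a walk if it contains a vertex of the walk, or a vertex adjacent to four consecutive vertices of the walk but not to all its vertices. The \emph{weight} of a walk is the least number of cliques whose union breaks every subwalk on $2\lambda$ vertices. Passing to a subwalk does not increase the weight. Concatenating $j$ walks gives weight at most the sum of their weights plus $j-1$.

\begin{lemma}\label{light}
Every taut walk of weight at most $50d$ is an induced path.
\end{lemma}

\begin{proof}
Otherwise, a minimal subwalk that is not an induced path runs through the vertices of a hole~$H$. Let $X$ consist of the cliques witnessing the weight and the first vertex of this subwalk. A shortest hole $H'$ of $G[V(H)\cup X]$ has between 1 and $2(50d+1)$ vertices in~$X$. Deleting them leaves at most that many subwalks of the original walk. None is broken by $X$, since $H'$ is straight in $G[V(H)\cup X]$. So each has fewer than $2\lambda$ vertices, and $H'$ has length at most $4\lambda(50d+1)<10^7d$, a contradiction.
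\end{proof}

Let $P$ be a straight path on $L$ vertices. A \emph{spoke} of $P$ is a vertex of $N(P)$ adjacent to neither end of~$P$. An \emph{exit} of $P$ is a taut walk $ax_1\dots x_r$, where $a$ is a spoke and $x_1\notin N[P]$. It is a \emph{branch} if it has weight at most~1, $r\ge\lambda$, and its last $\lambda$ vertices form a straight path. A \emph{pocket} is a vertex set $R$ containing a straight path on $\lambda$ vertices, such that $N(R)\subseteq N(u)\cup N(w)$ for some $u,w\notin N[R]$.

\begin{lemma}\label{branch}
If a straight path $P$ on $L$ vertices has no branch, then some pocket consists of spokes and interior vertices of~$P$.
\end{lemma}

\begin{proof}
Let $P=p_1\dots p_L$. The set $K$ of vertices complete to $P$ is a clique. The \emph{position} of $x\in N[P]\setminus K$ is $\{i:p_i\in N[x]\}$. It consists of at most three consecutive integers, and adjacent vertices have intersecting positions. Let $R$ be the set of vertices with position inside $[11,L-10]$.

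Suppose first that some $a_0\in R$ has a neighbour in a component $D$ of $G-N[P]$. The cutset $N(D)$ is not a clique. Some spoke $a\in N(D)$ has a non-neighbour in $N(D)$: if $a_0$ has none, then two of its neighbours in $N(D)$ are non-adjacent, and one of them lies outside $K$ and is a spoke. Let $ax_1\dots x_nb$ be a shortest path from $a$ to $N(D)\setminus N[a]$ with interior in~$D$. It is induced, and no vertex of $D$ is adjacent to four consecutive~$x_i$.

Each $H_i=N(x_i)\setminus D$ is a clique, since two non-adjacent members would give a short hole through $x_i$ and~$P$. Hence $b\in H_n\setminus H_1$, and there is a least $j\ge2$ with $H_j\not\subseteq H_{j-1}$. As $a\in H_1\setminus H_2$, there is a largest $i<j$ with $H_i\not\subseteq H_{i+1}$. The sets $H_l$ with $i<l<j$ are all equal. Take $h\in H_i\setminus H_{i+1}$ and $h'\in H_j\setminus H_{j-1}$, and close the walk $hx_i\dots x_jh'$ through~$P$. On this closed walk, $x_{j-1}$ has exactly two neighbours, and they are non-adjacent. So $G$ has a hole of length at most $L+j-i+3$, which forces $j-i>\lambda$.

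There is therefore a least $r$ with $H_{r-\lambda+1}=\dots=H_r$, and $r<j$. The last $\lambda$ vertices of $ax_1\dots x_r$ form a straight path. The sequence $H_1\supseteq\dots\supseteq H_{r-1}$ is not constant on any $\lambda$ consecutive indices, so the clique $H_1$ breaks every subwalk on $2\lambda$ vertices. Thus $ax_1\dots x_r$ is a branch, a contradiction.

Hence $N(R)\subseteq N[P]$. It follows that $N(R)\subseteq N(p_{10})\cup N(p_{L-9})$, and neither $p_{10}$ nor $p_{L-9}$ is in~$N[R]$. It remains to find a straight path on $\lambda$ vertices in~$R$. Put $M=N[\{p_{20},\dots,p_{L-19}\}]\subseteq R\cup K$.

Suppose that $G[M]$ has a hole, and let $H$ be a shortest one. Take a subpath of $H$ on $4L$ vertices. Some $p_i$ with $20\le i\le L-19$ has four of them in its closed neighbourhood. It is then adjacent to four consecutive ones, and so to all of~$H$. Any vertex adjacent to four consecutive vertices of $H$ lies in $N[p_i]\subseteq M$, since there is no hole of length~4. Thus $H$ is straight in $G$, and $H-K$ contains the required path.

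Suppose finally that $G[M]$ is chordal; we shall find a tube. In $G[M]$, take a minimal set $S_1$ separating $p_{29}$ from $p_{31}$, and a minimal set $S_2$ separating $p_{L-30}$ from $p_{L-28}$. These are cliques, containing $K\cup\{p_{30}\}$ and $K\cup\{p_{L-29}\}$, respectively. Let $J$ be the vertex set of the component of $G[M]-S_1-S_2$ containing $p_{31},\dots,p_{L-30}$. Its vertices have positions inside $[30,L-29]$. So their neighbours lie in $M$, and $N(J)\subseteq S_1\cup S_2$.

Every leaf of a clique tree of $G[J\cup S_1\cup S_2]$ has a vertex that is in no other maximal clique. This vertex lies in $S_1\cup S_2$, since $G$ has no simplicial vertex. Such vertices from different leaves are non-adjacent, so the tree is a path. Both of its ends contain $K$, and hence all its nodes do. Thus $I=(J\cup S_1\cup S_2)\setminus K$ induces an interval graph and is complete to~$K$.

In an interval representation, choose points $z_i\in p_i\cap p_{i+1}$ for $30\le i\le L-30$. We may assume that they increase. No interval of $I$ contains three of them. Rescale the line so that consecutive points are $1/4$ apart and all intervals lie in $[z_{30}-1/4,z_{L-30}+1/4]$. All intervals then have length less than~1, and those meeting $[z_{30}+2,z_{L-30}-2]$ belong to~$J$. This segment is longer than 2400, so after a translation $(K,I)$ is a tube, a contradiction.
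\end{proof}

A straight path on $\lambda$ vertices splits into four straight paths on $L$ vertices, its \emph{quarters}.

\begin{lemma}\label{family}
There is a non-empty family $\mathcal P$ of straight paths on $\lambda$ vertices such that, for every $P\in\mathcal P$, at least two quarters of $P$ have a branch whose last $\lambda$ vertices form a member of~$\mathcal P$.
\end{lemma}

\begin{proof}
If there is no pocket, then by Lemma~\ref{branch} we can take all straight paths on $\lambda$ vertices; a shortest hole contains one. Otherwise let $R$ be a minimal pocket, with $u,w$ as in the definition, and take the straight paths on $\lambda$ vertices in~$R$.

Let $P$ be such a path, and suppose that a quarter $P'$ has no branch contained in~$R$. Then either a branch of $P'$ leaves $R$ or, by Lemma~\ref{branch} and the minimality of $R$, a spoke of $P'$ lies outside~$R$. Stop at the first vertex outside $R$, and step to $u$ or~$w$. This gives an exit of $P'$ of weight at most~2 ending at $u$ or~$w$.

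Two such exits from different quarters, joined along $P$ between the closest neighbours of their spokes in those quarters, form a taut walk of weight at most~6. By Lemma~\ref{light} they end at different vertices. So at most two quarters have no branch in~$R$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{growth}]
For each member of $\mathcal P$, fix two branches as in Lemma~\ref{family}. Let $B_j(P)$ consist of $P\in\mathcal P$, its two branches, the branches of the two paths in which these end, and so on for $j$ generations.

Any two positions in this binary structure are joined by a \emph{route}. The route follows $P$ and the branches, and passes between a spoke and its quarter at the neighbour of the spoke in that quarter that makes the route shortest. Routes are taut, by the definitions of spoke and exit. A route in $B_j(P)$ has at most $2j+1$ pieces of weight at most~1, so its weight is at most $4j+1$. For $j\le2d+1$, all routes are therefore induced paths by Lemma~\ref{light}. In particular, different positions hold different vertices, and the last vertices of the $2^d$ branches of generation $d$ are independent. So $\alpha(G)\ge2^d$.

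Call two vertex sets \emph{anticomplete} if they are disjoint and no edge joins them. Choose a maximal collection $P_1,\dots,P_n\in\mathcal P$ with the sets $B_d(P_i)$ pairwise anticomplete. For each $i$ and each of the $2^d$ branches of generation $d$ in $B_d(P_i)$, take one branch following it, with spoke $a$ and final path~$P'$. Since routes in $B_{2d+1}(P_i)$ are induced, $B_d(P')$ is anticomplete to $B_d(P_i)$. By maximality, it meets $N[B_d(P_j)]$ for some $j\ne i$. Choose a route from $a$ to a vertex of this intersection, and call it a \emph{feeler} of~$i$.

Start with $U_i=B_d(P_i)$, and treat the feelers one at a time. For a feeler of $i$, let its \emph{tip} be its first vertex in $N[U_j]$ for some $j\ne i$, and add the vertices before the tip to~$U_i$. The sets $U_i$ remain connected and pairwise anticomplete, and each contains the route between any two of its vertices. Every tip is adjacent to two of the sets and lies in none.

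Suppose that two tips $x,x'$ of $i$ have neighbours in the same $U_j$, where $j\ne i$. The route from $x$ to $x'$ has non-empty interior contained in~$U_i$. Take a route in $U_j$ from a neighbour of $x$ to a neighbour of $x'$, and a minimal subpath of it with this property. Together the two paths form a hole. Listing its vertices in order gives a taut walk of weight at most $2(8d+5)+1\le50d$ that is not an induced path, contrary to Lemma~\ref{light}.

So at least $n2^{d-1}$ pairs $U_i,U_j$ have a common neighbour outside all the sets. One vertex serves at most $\Delta(G)^2$ pairs, so at least $n2^{d-1}/\Delta(G)^2$ pairs can be assigned distinct common neighbours. Contracting the sets $U_i$, and one edge at each assigned neighbour, gives the required minor.
\end{proof}

\section{Excluding large degrees and large clique minors}\label{secminor}

Dvo\v r\'ak and Klimo\v sov\'a~\cite{DK} showed that a $(t-1)$-edge-connected graph with a vertex of sufficiently large degree has an immersion of $K_t$; the weak version is due to Marx and Wollan~\cite{MW}. The bound in~\cite{DK} is $t^{O(t)}$. We need a polynomial bound that also covers clique minors, and we make no attempt to optimise it. Counting cuts through a packing of spanning trees, as below, is an idea of Karger~\cite{Ka}. In this section $t\ge2$ and $k=t-1$.

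\begin{lemma}\label{select}
There is a constant $c_0$ with the following property. If $G$ is $k$-edge-connected and $U\subseteq V(G)$ has $|U|\ge t^{c_0}$, then there is a set $T\subseteq U$ of size $t$ such that, for $\tau$ equal to $k$ on $T$,
\[c_\tau(Y)\ge tk\quad\text{whenever }T\subseteq Y\text{ and }|Y\cap U|\le t^2.\]
\end{lemma}

\begin{proof}
Lov\'asz's splitting theorem~\cite{Lo} says that a vertex of even degree in a $\kappa$-edge-connected multigraph, $\kappa\ge2$, can be split off completely while keeping $\kappa$-edge-connectivity. Double every edge of $G$, split off all vertices outside $U$, and delete edges to obtain a minimally $2k$-edge-connected multigraph $H$ on~$U$. Its edges correspond to edge-disjoint trails of the doubled graph with interiors outside~$U$.

A minimally $2k$-edge-connected multigraph is a union of $2k$ forests. So every $X\subseteq U$ spans at most $2k|X|$ edges, and at least half of the vertices have degree at most~$8k$. By the theorem of Tutte and Nash-Williams (see~\cite{Di}), $H$ has $k$ edge-disjoint spanning trees.

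For $2\le j\le t$, a \emph{$j$-trap} is a set $X$ of at most $t^2$ vertices such that $H[X]$ is connected and at most $10kj$ edges of $H$ leave~$X$. We count the $j$-traps. One of the $k$ trees has at most $10j$ edges leaving $X$, so $X$ induces at most $10j$ components in it. Fix an order on the edges and explore $X$ from one of its vertices as follows. Examine the first unexamined edge of this tree leaving the explored set, and add its other end if that end is in~$X$. When there is no such edge, either add a new vertex of $X$ along an edge of $H$, or stop.

At most $t^2+10t$ edges are examined, and at most $10j$ of them are rejected. The last kind of step occurs at most $10j$ times, with at most $2kt^2+10kt+1$ options each time. The tree, the first vertex, the times of the rejections and these options determine~$X$. So there are at most $|U|t^{c_1j}$ $j$-traps, for an absolute constant~$c_1$.

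Choose $T$ uniformly among the $t$-sets of vertices of degree at most~$8k$. The probability that, for some $j$, a $j$-trap contains $j$ vertices of $T$ is at most
\[\sum_{j=2}^t|U|\,t^{c_1j}\,(2t^3/|U|)^j,\]
which is less than 1 if $c_0$ is large. Fix $T$ for which this does not happen.

Let $Y$ be as in the statement, and evaluate $c_{2\tau}(Y\cap U)$ in~$H$. A component of $H[Y\cap U]$ with $j\ge1$ vertices of $T$ contributes at least $2kj$. For $j=1$ this follows from the edge-connectivity. For $j\ge2$, more than $10kj$ edges leave the component, and at most $8kj$ of them start in~$T$. So the value is at least $2kt$.

Write $c_\tau(Y)=k|T_0|+|E_0|$, where $T_0=\{u\in T:d_{\overline Y}(u)\ge k\}$ and $E_0$ is the set of edges of $G$ from $Y\setminus T_0$ to~$\overline Y$. The trail of each edge of $H$ from $(Y\cap U)\setminus T_0$ to $U\setminus Y$ uses a copy of an edge of~$E_0$. So the value above is at most $2k|T_0|+2|E_0|=2c_\tau(Y)$.
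\end{proof}

We also use the following theorem. We apply it in a modified line graph, a standard device for edge-disjoint paths (see, for example,~\cite{KK}).

\begin{theorem}[Robertson and Seymour~{\cite[Section~5]{RS}}]\label{RS}
Let $Z$ be a set of $2p$ vertices of a graph, and let $M_1,\dots,M_h$, with $h\ge3p$, be the branch sets of a clique minor. Suppose that, for each $i$, no set of fewer than $2p$ vertices disjoint from $M_i$ meets all paths from $Z$ to~$M_i$. Then, for every partition of $Z$ into pairs, the pairs can be joined by vertex-disjoint paths.
\end{theorem}

\begin{proposition}\label{minor}
There is an integer $c_2$ such that every $(t-1)$-edge-connected graph with a vertex of degree at least $t^{c_2}$, or with a clique minor of order $t^{c_2}$, contains an immersion of~$K_t$.
\end{proposition}

\begin{proof}
Suppose that $z$ has degree at least $t^{c_2}$, and apply Lemma~\ref{select} with $U=N(z)$. If $T\subseteq Y$ and $z\notin Y$, then $c_\tau(Y)\ge|Y\cap U|$. So $c_\tau(Y)\ge tk$ whatever the size of $Y\cap U$. By~\eqref{menger} there is a $\tau$-linkage to $\{z\}$, and pairing its paths at $z$ gives the immersion.

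Now let $B_1,\dots,B_h$, with $h=t^{c_2}$, be the branch sets of a clique minor. Apply Lemma~\ref{select} to a set $U$ with one vertex from each, and number the sets so that $B_1,\dots,B_{h-t}$ avoid~$T$. Define a graph $\Lambda$ as follows. Its vertices are the edges of $G$ with an end outside $T$, and $k$ \emph{tokens} for each $u\in T$. Two edges are adjacent if they share an end outside $T$, and the tokens of $u$ are adjacent to the edges at~$u$. Pair the $tk$ tokens according to the edges of the complete graph on~$T$. Vertex-disjoint paths joining these pairs in $\Lambda$ give an immersion with branch vertices~$T$.

For $i<h-t$, let $M_i$ consist of the edges inside $B_i$ and one edge from $B_i$ to each $B_j$ with $i<j\le h-t$. These sets form a clique minor in $\Lambda$, of order at least $3tk/2$ if $c_2$ is large. By Theorem~\ref{RS}, we are done unless a set $S$ with $|S|<tk$, disjoint from some $M_i$, separates the tokens from~$M_i$.

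In that case, let $Y$ consist of $T$ and the ends of all edges reachable from tokens in $\Lambda-S$. Every edge from $Y\setminus T$ to $\overline Y$ belongs to~$S$. For $u\in T$, the set $S$ contains all tokens of $u$ or all edges from $u$ to~$\overline Y$. Hence $c_\tau(Y)\le|S|<tk$. Moreover $B_i\cap Y=\varnothing$, so each $B_j$ with $j\le h-t$ that meets $Y$ contains a vertex of $Y$ with a neighbour in~$\overline Y$. Thus $|Y\cap U|\le t+|S|<t^2$, contradicting the choice of~$T$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{secmain}

The results so far give the theorem with $\chi(G)$ in place of~$\omega(G)$. One more lemma handles graphs whose clique number is much smaller than their chromatic number.

\begin{lemma}\label{sparse}
Let $G$ have no hole of length~4, and minimum degree $\delta\ge\omega(G)^{60}$, where $\omega(G)\ge2$. Then $G$ has an induced triangle-free subgraph of minimum degree at least $\delta^{1/10}/4$.
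\end{lemma}

\begin{proof}
Let $H$ be an induced subgraph whose minimum degree $D\ge\delta$ is as large as possible, and let $n=|V(H)|$. Then $H$ has an acyclic orientation with out-degrees at most~$D$. Gy\'arf\'as, Hubenko and Solymosi~\cite{GHS} proved that a graph with $N$ vertices, average degree $a$ and no hole of length~4 has a clique of size at least $a^2/(10N)$. So each out-neighbourhood spans at most $2\sqrt{\omega(G)}\,D^{3/2}\le D^{1.6}$ edges.

Select each vertex independently with probability $p=D^{-0.9}$, and then discard every vertex with two adjacent selected out-neighbours. The remaining vertices induce a triangle-free graph. Given that both ends of an arc $uv$ are selected, one of them is discarded with probability at most
\[2p^2D^{1.6}+p\,|N^+(u)\cap N(v)|.\]
There are at least $nD/2$ arcs, so the average of this bound is at most $2D^{-0.2}+4D^{-0.3}<1/2$. In expectation, more than $p^2nD/4$ edges and at most $pn$ vertices remain. Some outcome therefore has more than $D^{0.1}/4$ edges per vertex, and it contains the required subgraph.
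\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $G$ be a counterexample, and put $\nu=\min\{\alpha(G),\omega(G)\}$ and $t=\chi(G)$. Clearly $\nu\ge2$. Replace $G$ by a $t$-critical induced subgraph, keeping $\nu$ fixed. Then $\min\{\alpha(G),\omega(G)\}\le\nu$, and $G$ has no hole of length at most $C\log\nu$. The graph $G$ is not complete, and by Theorem~\ref{tube} it has no tube.

By Proposition~\ref{minor}, $\Delta(G)<t^{c_2}$ and $G$ has no clique minor of order~$t^{c_2}$. Graphs with no $K_h$ minor have average degree $O(h\sqrt{\log h})$~\cite{Ko,Th}. So every minor of $G$ has average degree less than $t^{c_3}$, for an absolute constant~$c_3$. Proposition~\ref{growth}, with $d=\lfloor10^{-7}C\log\nu\rfloor$, now gives
\[\alpha(G)\ge2^d\qquad\text{and}\qquad t^{2c_2+c_3}\ge2^d.\]
If $C$ is large enough, the first inequality gives $\alpha(G)>\nu$, and hence $\omega(G)\le\nu$. The second then gives $t-1\ge\nu^{60}\ge\omega(G)^{60}$.

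By Lemma~\ref{sparse}, $G$ has an induced triangle-free subgraph of minimum degree $r\ge(t-1)^{1/10}/4\ge t^{1/30}+1$. Its girth exceeds~$C$. A graph of minimum degree $r\ge3$ and girth at least $8g+3$ has a minor of minimum degree at least $r(r-1)^g$ (see~\cite[Section~7.2]{Di}). Taking $g=\lceil30c_3\rceil$ and $C\ge8g+3$, we obtain a minor of $G$ of minimum degree at least $t^{c_3}$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Da} J.~C. Dahlke, The Abu-Khzam--Langston conjecture for graphs with $\alpha(G)=2$, arXiv:2605.28159 (2026).

\bibitem{DW} Z.~Deng and C.~Wu, Strong complete immersions in graphs with independence number two, arXiv:2611.00956 (2026).

\bibitem{DKMO} M.~DeVos, K.~Kawarabayashi, B.~Mohar and H.~Okamura, Immersing small complete graphs, \emph{Ars Math. Contemp.} 3 (2010).

\bibitem{Di} R.~Diestel, \emph{Graph Theory}, 5th edition, Springer, 2017.

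\bibitem{DK} Z.~Dvo\v r\'ak and T.~Klimo\v sov\'a, Strong immersions and maximum degree, \emph{SIAM J. Discrete Math.} 28 (2014).

\bibitem{GLW} G.~Gauthier, T.-N. Le and P.~Wollan, Forcing clique immersions through chromatic number, \emph{European J. Combin.} 81 (2019).

\bibitem{GHS} A.~Gy\'arf\'as, A.~Hubenko and J.~Solymosi, Large cliques in $C_4$-free graphs, \emph{Combinatorica} 22 (2002).

\bibitem{Ka} D.~R. Karger, Minimum cuts in near-linear time, \emph{J. ACM} 47 (2000).

\bibitem{KK} K.~Kawarabayashi and Y.~Kobayashi, The edge-disjoint paths problem in Eulerian graphs and 4-edge-connected graphs, \emph{Combinatorica} 35 (2015).

\bibitem{Ko} A.~V. Kostochka, Lower bound of the Hadwiger number of graphs by their average degree, \emph{Combinatorica} 4 (1984).

\bibitem{KO} D.~K\"uhn and D.~Osthus, Topological minors in graphs of large girth, \emph{J. Combin. Theory Ser. B} 86 (2002).

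\bibitem{LM} F.~Lescure and H.~Meyniel, On a problem upon configurations contained in graphs with given chromatic number, \emph{Ann. Discrete Math.} 41 (1989).

\bibitem{Lo} L.~Lov\'asz, \emph{Combinatorial Problems and Exercises}, North-Holland, 1979.

\bibitem{MW} D.~Marx and P.~Wollan, Immersions in highly edge connected graphs, \emph{SIAM J. Discrete Math.} 28 (2014).

\bibitem{Q} D.~A. Quiroz, Clique immersions in graphs of independence number two with certain forbidden subgraphs, \emph{Discrete Math.} 344 (2021).

\bibitem{RS} N.~Robertson and P.~D. Seymour, Graph minors XIII. The disjoint paths problem, \emph{J. Combin. Theory Ser. B} 63 (1995).

\bibitem{ST} Z.-X. Song and B.~Thomas, Hadwiger's conjecture for graphs with forbidden holes, \emph{SIAM J. Discrete Math.} 31 (2017).

\bibitem{Th} A.~Thomason, An extremal function for contractions of graphs, \emph{Math. Proc. Cambridge Philos. Soc.} 95 (1984).

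\end{thebibliography}

\end{document}
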